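# Sharp $L^p$–$L^q$ bounds for spherical harmonic projections: range and endpoints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Euclidean local smoothing estimate, a proof of which has recently been reported, yields the sharp $L^p\to L^q$ bounds for spherical harmonic projections in the largest possible range, with no $\varepsilon$-loss. Independently of that estimate, we enlarge the known range in high dimensions, find the exact logarithmic growth on the endpoint segments, and determine the order of the norm on $\mathbb S^2$ for all $p\le q$.

## 1. Introduction

Let $H_n$ be the projection onto spherical harmonics of degree $n\ge2$ on $\mathbb S^d$. Put $k=d-1\ge1$ and $q_0=2+4/k$. For $1\le p\le q\le\infty$ let
$$\gamma=\max\Big\{\tfrac k2\big(\tfrac1p-\tfrac1q\big),\ d\big(\tfrac1p-\tfrac1q\big)-1,\ \tfrac k2-\tfrac dq,\ \tfrac dp-\tfrac{d+1}2\Big\}.$$
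In the $(1/p,1/q)$-square write $(x,y)'=(1-y,1-x)$ and
$$\mathsf C=(\tfrac12,\tfrac12),\quad \mathsf P=(\tfrac k{2d},\tfrac k{2d}),\quad \mathsf R=(\tfrac{d+1}{2d},0),\quad \mathsf S=(\tfrac{d+1}{2d},\tfrac{k^2}{2d(d+1)}),\quad \mathsf E=[\mathsf S,\mathsf R]\cup[\mathsf S',\mathsf R'].$$

Call $(p,q)$ *critical* if $k/p'=(d+1)/q$ and $q\ge 2d/k$. For critical $(p_*,q_*)$ with $q_*<q_0$, consider the closed triangle with vertices $\mathsf C$, $(1/p_*,1/q_*)$, $(1/q_*,1/q_*)$. Let $\Delta(q_*)$ be the union of this triangle and its dual, with $\mathsf C$ removed. This set shrinks as $q_*$ decreases, down to $\Delta(2d/k)=[\mathsf P,\mathsf P']\setminus\{\mathsf C\}$.

### Previous results

Extending work of Sogge [So], Kwon and Lee [KL] proved that $\|H_n\|_{p\to q}\gtrsim n^\gamma$ always holds, and that
$$\|H_n\|_{p\to q}\sim n^\gamma \tag{1}$$
outside $\mathsf E\cup\Delta(2+4/d)$. They showed that (1) fails on $\mathsf E$, where their upper bound is $n^\gamma\log n$. They obtained restricted weak type at $\mathsf S,\mathsf S'$, and predicted that (1) fails on $[\mathsf P,\mathsf P']\setminus\{\mathsf C\}$.

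The underlying oscillatory integral estimates were later improved in [GHI]. For manifolds of constant curvature, the best estimates I know are the following. Both lose a factor $n^\varepsilon$.

- Dai, Gong, Guo and Zhang [DGGZ] treat $p=q>2+2.5921/d+O(d^{-2})$.
- Gao, Wu and Xi [GWX] treat critical pairs with $q\ge2+8/(3d-2)$.

For Euclidean progress see [WW, M, W]. The local smoothing conjecture is the following statement.

**(LS$_d$)** For $q>2d/k$, $\varepsilon>0$, $R\ge1$ and $\widehat f$ supported in $\{|\xi|\le R\}$,
$$\|e^{it\sqrt{-\Delta}}f\|_{L^q(\mathbb R^d\times[1,2])}\lesssim R^{k/2-d/q+\varepsilon}\|f\|_q .$$

X. Wang [W] reports that this has recently been proved (reference [11] there). I have not examined that proof, so I keep (LS$_d$) as an explicit hypothesis. It is used only in Theorem 1.

### New results

**Theorem 1.** *Assume (LS$_d$). Then (1) holds if and only if*
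$$(1/p,1/q)\notin \mathsf E\cup\big([\mathsf P,\mathsf P']\setminus\{\mathsf C\}\big).$$
*On $[\mathsf P,\mathsf P']$ the norm is $O(n^\varepsilon)$ for every $\varepsilon>0$.*

The next two theorems are unconditional.

**Theorem 2.** *Let $d\ge4$, and put*
$$b_d=\max\Big\{\sqrt2-1,\frac{4d-1}{10d-5}\Big\},\qquad q_d=2+\frac4{(2-b_d)(d-1)}.$$
*Then (1) holds outside $\mathsf E\cup\Delta(q_d)$.*

This improves [KL] for all $d\ge4$. For $d\ge7$ we have $q_d<2+8/(3d-2)$, so it enlarges the range of [GWX], and it has no loss. For $d\ge8$, $q_d=2+(2.5224\ldots)/(d-1)$, which also improves the asymptotics of [DGGZ].

**Theorem 3.** *Let $d\ge2$.*

*(a) On all of $\mathsf E$, $\|H_n\|_{p\to q}\sim n^\gamma(\log n)^{(d-1)/(2d)}$.*

*(b) At $\mathsf S'$ the weak type bound $\|H_nf\|_{L^{q,\infty}}\lesssim n^\gamma\|f\|_p$ holds.*

*(c) On $[\mathsf P,\mathsf P']$, $\|H_n\|_{p\to p}\gtrsim(\log n)^{(d-1)|1/2-1/p|}$. For $d=2$ this is the exact order.*

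Together with [KL], Theorem 3 gives the order of $\|H_n\|_{p\to q}$ on $\mathbb S^2$ for all $p\le q$.

Theorems 1 and 2 rest on a principle that removes the $\varepsilon$-loss along the critical line (§3). Its input comes from conformal invariance for Theorem 1 (§4), and from a new incidence estimate for Theorem 2 (§§6–7).

## 2. Reduction to oscillatory integrals

Write $X=(x,t)$ and $Y=(y,u)$ for points of $\mathbb R^k\times\mathbb R$, and put $\omega=(x-y)/(t-u)$. A family of real phases on $\{t>0\}\times\{u<0\}$ is *straight* if, uniformly on compact sets, it is bounded in $C^\infty$ and
$$\partial_X\partial_Y\phi\,[\dot X,\dot Y]=-\langle A(\dot x-\dot t\omega),\dot y-\dot u\omega\rangle,\qquad A=A(X,Y)=A^T\ge cI. \tag{2}$$
For $R\ge1$ put
$$T_Rf(X)=\int e^{iR\phi(X,Y)}f(Y)\,dY .$$
Let $T_R^\chi$ be the same operator with the factor $\chi(\omega)$ inserted. Norms are taken over arbitrary fixed compact subsets of the two half-spaces, and constants are uniform over the family.

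The family has property $\mathrm O(p,q)$ if $\|T_R\|_{p\to q}\lesssim R^{-d/q}$. It has $\mathrm O_\varepsilon(p,q)$ if this holds with an extra factor $R^\varepsilon$ for every $\varepsilon>0$. By Fourier series in $Y$, such estimates survive the insertion of an amplitude that is measurable in $X$ and bounded together with its $Y$-derivatives.

Fix $u$. By (2), the surface $y\mapsto\nabla_X\phi$ has normal $(\omega,1)$. Differentiating this relation gives
$$(\partial_t+\omega\cdot\nabla_x)\partial_y^2\phi=-A/(t-u).$$
So the Carleson–Sjölin condition holds with definite curvature, and two known theorems apply.

- **Stein** [St, Ch. IX]. If $q\ge q_0$ and $k/p'\ge(d+1)/q$, the operator with $u$ frozen has $L^p(\mathbb R^k)\to L^q(\mathbb R^d)$ norm $O(R^{-d/q})$. Hence $\mathrm O(p,q)$ holds.
- **Lee** [L, Thm 1.1]. If $\chi_1,\chi_2\in C_c^\infty(\mathbb R^k)$ have disjoint supports and $q=2+4/d$, then
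$$\|T_R^{\chi_1}f_1\,T_R^{\chi_2}f_2\|_{q/2}\lesssim R^{-2d/q+\varepsilon}\|f_1\|_2\|f_2\|_2 .$$
Here one freezes $u_1,u_2$ and uses Minkowski's inequality. Lee's transversality hypothesis becomes $\langle A(\omega_1-\omega_2),\omega_1-\omega_2\rangle\gtrsim1$.

Let $D(X,Y)$ be the spherical distance in the gnomonic chart $X\mapsto(X,1)/\langle X\rangle$, where $\langle X\rangle=(1+|X|^2)^{1/2}$. The *spherical family* is
$$\phi(X,Y)=\rho^{-1}D(X_0+\rho X,X_0+\rho Y),\qquad 0<\rho\le1,\quad |X_0|\lesssim1 .$$
Geodesics in this chart are straight segments, so the length integral shows that the family is bounded in $C^\infty$. Differentiating $\cos D$ gives
$$\partial_X\partial_YD[\dot X,\dot Y]=-\frac{\langle\Pi(\dot X,0),\Pi(\dot Y,0)\rangle}{\langle X\rangle\langle Y\rangle\sin D},$$
where $\Pi$ projects onto the orthogonal complement of $(X,1)$ and $(Y,1)$. This projection kills $(\omega,1,0)$ and is uniformly injective on $\mathbb R^k\times\{(0,0)\}$. Thus the family is straight.

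The kernel $Z_n(\cos\vartheta)$ of $H_n$ satisfies $|Z_n|\lesssim n^k$ and $Z_n(-s)=(-1)^nZ_n(s)$. With $N=n+k/2$ and $1/n\le\vartheta\le3\pi/4$, we have [KL, §3]
$$Z_n(\cos\vartheta)=(n/\vartheta)^{k/2}\sum_\pm e^{\pm iN\vartheta}a_\pm(\vartheta)+O(1),\qquad |a_\pm^{(j)}|\lesssim\vartheta^{-j}.$$
By symmetry we need only consider $\vartheta\le3\pi/4$. The $O(1)$ term and the region $\vartheta\lesssim1/n$ contribute $O(1+n^{d(1/p-1/q)-1})=O(n^\gamma)$.

For the rest, localize both variables to small caps and use a gnomonic chart centred between them. Decompose smoothly in the direction of $X-Y$, rotate, and decompose dyadically in $|X-Y|$. This leaves finitely many sums $\sum_\rho H^\rho$ over dyadic $\rho\in[1/n,1]$, each in one fixed chart. The kernel of $H^\rho$ is
$$(n/\rho)^{k/2}e^{\pm iND}a_\rho,\qquad |\partial^\alpha a_\rho|\lesssim\rho^{-|\alpha|},$$
supported where $X,Y$ are bounded and $|X-Y|\sim t-u\sim\rho$.

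Suppose that the spherical family has $\mathrm O(p,q)$ with $p\le q$. Decomposing into cubes of side $c\rho$ and rescaling, with $R=N\rho$, gives
$$\|H^\rho\|_{p\to q}\lesssim n^{k/2-d/q}\rho^{\,d/p'-k/2}. \tag{3}$$

**Lemma 4.** *If the spherical family has $\mathrm O(p,q)$ for all critical pairs with $q>q_*$, then (1) holds outside $\mathsf E\cup\Delta(q_*)$.*

*Proof.* By Hölder's inequality, $\mathrm O(p,q)$ holds whenever $q>q_*$ and $k/p'\ge(d+1)/q$. If also $2d/(d+1)<p\le q$, then (3) sums to $n^{k/2-d/q}=n^\gamma$. Duality gives the dual region.

Since $\gamma$ is affine on the trapezoid $\mathsf{PSS'P'}$, interpolating these bounds with each other and with $\mathsf C$ covers the trapezoid outside $\Delta(q_*)\cup[\mathsf S,\mathsf S']$. The remaining points lie in the pentagon with vertices $\mathsf R,\mathsf S,\mathsf S',\mathsf R',(1,0)$, which is treated in [KL]. ∎

## 3. Removing the loss on the critical line

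**Proposition 5.** *Let $(p_*,q_*)$ be critical with $q_*<q_0$. A straight family with $\mathrm O_\varepsilon(p_*,q_*)$ has $\mathrm O(p_1,q_1)$ for every critical pair with $q_1>q_*$.*

Nothing is assumed about other phases, which is essential in §4. The proof uses Tao's sparse coverings [T], the bilinear method of [TVV], and a localization from [BS]. By Stein's theorem we may assume $q_1<q_0$.

**Step 1: rescaled phases inherit the hypothesis.** Let $\ell(t)=v+t\tau$ with $v,\tau$ bounded, let $0<s\le1$, and put $L(x,t)=(\ell(t)+sx,t)$. With $e=(0,1)$ define
$$\phi^{\ell,s}(X,Y)=s^{-2}\big[\phi(LX,LY)-\phi(LX,L(-e))-\phi(Le,LY)+\phi(Le,L(-e))\big].$$
This phase satisfies (2) with matrix $A(LX,LY)$. It vanishes when $X=e$ or $Y=-e$, so it is a double integral of its mixed Hessian. Hence the $\phi^{\ell,s}$ form a straight family, and $\phi^{\ell,s}-\phi^{\ell,s'}=O(|s-s'|)$ in $C^\infty$.

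This family has $\mathrm O_\varepsilon(p_*,q_*)$. Indeed, if $s\ge1/R$, undoing the change of variables bounds the norm by
$$s^{-k/q_*-k/p_*'}(R/s^2)^{-d/q_*+\varepsilon}\le R^{-d/q_*+3\varepsilon},$$
because the pair is critical. If $s<1/R$, replace $s$ by $1/R$, which only changes the amplitude. Steps 2 and 3 concern this rescaled family.

**Step 2: a local bilinear estimate.** Let $B$ be a ball of radius $r/R$ centred at $X_0$, with $r\ge1$. On $B$, the losses $R^\varepsilon$ in $\mathrm O_\varepsilon(p_*,q_*)$ and in Lee's estimate can be replaced by $r^\varepsilon$.

This is clear if $R\le r^2$. Otherwise put $X=X_0+rZ/R$. Then
$$R[\phi(X,Y)-\phi(X_0,Y)]=rZ\cdot\nabla_X\phi(X_0,Y)+O_{C^\infty}(1).$$
So $R^{d/q}\|T_R\|_{L^p\to L^q(B)}$ is comparable to its value at $R=r^2$, which proves the linear claim. For the bilinear claim, apply Lee's theorem in the variable $Z$, at frequency $r$.

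Put $\mathcal B(f_1,f_2)=|T_R^{\chi_1}f_1T_R^{\chi_2}f_2|^{1/2}$, with $\chi_1,\chi_2$ disjointly supported. Interpolate between the pairs $(p_*,q_*)$, $(2,2+4/d)$ and $(2,\infty)$. This gives
$$\|\mathcal B(f_1,f_2)\|_{L^q(B)}\lesssim r^\varepsilon R^{-d/q}\big(\|f_1\|_p\|f_2\|_p\big)^{1/2} \tag{4}$$
for $(p,q)$ in an open neighbourhood $\mathcal N\subset\{2<p<q\}$ of $(p_1,q_1)$.

**Step 3: (4) holds globally and without loss.** We may restrict $X$ to a small fixed ball and assume $\|f_1\|_p=\|f_2\|_p=1$. Then $\mathcal B\lesssim1$. Let $\Omega=\{\mathcal B>\alpha\}$ with $\alpha\lesssim1$. Since $\mathcal N$ is open, it suffices to prove
$$|\Omega|\lesssim R^{-d}\alpha^{-q-\varepsilon}\qquad\text{for every }\varepsilon>0 .$$

Let $\mathcal Z$ be a maximal $1/R$-separated subset of $\Omega$. Both factors in $\mathcal B$ have gradient $O(R)$, so Stein's theorem gives $\#\mathcal Z\le M:=C\alpha^{-C}$. We may take $M\gg\alpha^{-2}$.

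Fix a large integer $J$, and set $r_0=M$ and $r_j=r_{j-1}^{C_1}$, with $C_1$ large. Say that $z\in\mathcal Z$ has type $j\in\{1,\dots,J\}$ if $j$ is the least positive integer with $\#(\mathcal Z\cap B(z,r_j/R))\le M^{j/J}$.

Fix $j$, put $r=r_{j-1}$, and choose a maximal $2r/R$-separated set $\{X_i\}$ of points of type $j$. Each ball $B(X_i,r/R)$ contains at least $M^{(j-1)/J}$ points of $\mathcal Z$. So at most $M^{1/J}$ of the $X_{i'}$ lie within $r^{C_1}/(2R)$ of a given $X_i$. As $i$ and $j$ vary, the balls $B_i=B(X_i,3r/R)$ cover $\Omega$.

Let $\phi_i=\phi(X_i,\cdot)$. Take cutoffs $\eta=1$ on the supports of $f_1,f_2$ and $\psi=1$ near $0$, and put
$$Q_if=\psi(D_y/r^2)(e^{iR\phi_i}\eta f),\qquad P_if=\eta e^{-iR\phi_i}Q_if .$$
For $X\in B_i$, each $y$-derivative of $e^{iR(\phi(X,\cdot)-\phi_i)}$ costs $O(r)$. So replacing $f_l$ by $P_if_l$ changes $T_R^{\chi_l}f_l$ by $O(1/r)$ on $B_i$. Thus $\mathcal B(P_if_1,P_if_2)\ge\alpha/2$ on $\Omega\cap B_i$.

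The Carleson–Sjölin condition gives
$$|\nabla_y(\phi_i-\phi_{i'})|+|\partial_y^2(\phi_i-\phi_{i'})|\gtrsim|X_i-X_{i'}| .$$
For fixed $u$, apply van der Corput's lemma to the Fourier-side kernel of $Q_iQ_{i'}^*$. This yields $\|Q_iQ_{i'}^*\|_{2\to2}\lesssim r^C(R|X_i-X_{i'}|)^{-1/2}$. For large $C_1$ this is $O(1/M)$ whenever $|X_i-X_{i'}|\ge r^{C_1}/(2R)$.

Schur's test now gives $\sum_i\|P_if\|_2^2\lesssim M^{1/J}\|f\|_2^2$. Interpolating with $\|P_if\|_\infty\lesssim\|f\|_\infty$, and using $q\ge p$ and $\|P_i\|_{p\to p}\lesssim1$, we get $\sum_i\|P_if_l\|_p^q\lesssim M^{1/J}$. By (4),
$$\alpha^q|\Omega|\lesssim R^{-d}r_J^{\varepsilon'}M^{1/J}.$$
Choose $J$ large and then $\varepsilon'$ small.

**Step 4: small angles.** Return to the original family and put
$$\Lambda_X(b)=\int e^{iR\phi(X,Y)}b(\omega)f(Y)\,dY .$$
Let $R^{-1/2}\le s\le1$. Suppose $b^1,b^2$ depend measurably on $X$ and satisfy $|\partial^\alpha b^l|\lesssim s^{-|\alpha|}$. Suppose they are supported in the cubes of side $2s$ centred at points $\tau,\tau'\in s\mathbb Z^k$, also depending on $X$, with $3s\le|\tau-\tau'|_\infty\lesssim s$. We claim that for $(p,q)\in\mathcal N$,
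$$\big\||\Lambda_X(b^1)\Lambda_X(b^2)|^{1/2}\big\|_q\lesssim R^{-d/q}s^{k/p'-(d+1)/q}\|f\|_p. \tag{5}$$

Assign to each $X$ a line $\ell(t)=v+t\tau$ with $v\in s\mathbb Z^k$ and $|x-\ell(t)|\lesssim s$. Only points with $|y-\ell(u)|\lesssim s$ contribute to $\Lambda_X(b^l)$. Let $Q$ be the grid $s$-cube containing $\ell(u)$, and put
$$\zeta_\ell(u)=\nabla_y\phi\big((\ell(1),1),(\ell(u),u)\big),\qquad f_\ell(\cdot,u)=\Big(1+\frac{|D_y+R\zeta_\ell(u)|^2}{R^2s^2}\Big)^{-k}\big(1_{CQ}f(\cdot,u)\big).$$

Fix $u$ and $Q$. Each slope occurs for $O(1)$ lines, and $A\ge cI$ gives $|\zeta_\ell-\zeta_{\tilde\ell}|\ge c|\tau-\tilde\tau|-Cs$. So the squares of these multipliers have bounded sum. Plancherel's theorem and interpolation with the $L^\infty$ bound give
$$\sum_\ell\|f_\ell\|_p^p\lesssim\|f\|_p^p .$$

Integration by parts replaces $f$ by $f_\ell$ in $\Lambda_X(b^l)$, with a new amplitude whose support is no larger. This amplitude is bounded, with its $Y$-derivatives, in the coordinates of Step 1. The reasons are that $\nabla_y\phi-\zeta_\ell(u)$ vanishes when $X$ and $Y$ lie on $\ell$, and that $Rs^2\ge1$.

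By Step 3, the $L^q$ norm over the points assigned to $\ell$ is therefore $\lesssim s^{k/q+k/p'}(Rs^2)^{-d/q}\|f_\ell\|_p$. Summing $q$-th powers proves (5). If $Rs^2\sim1$, the rescaled estimate is trivial, so (5) then holds for any such bumps supported in a common $O(s)$-ball.

**Step 5: summing over angles.** Let $s_j=2^{-j}$. Let $\{\chi_\tau\}_{\tau\in s_j\mathbb Z^k}$ be a standard smooth partition of unity, with $\chi_\tau$ supported in $\tau+[-s_j,s_j]^k$. Let $b_0$ be a bump equal to $1$ on the range of $\omega$. For fixed $X$, choose $\tau_j$ maximizing $|\Lambda_X(b_{j-1}\chi_\tau)|$, and set
$$b_j=b_{j-1}\sum_{|\tau-\tau_j|_\infty\le2s_j}\chi_\tau .$$
All factors lie in $[0,1]$ and $\sum_{i\le j}s_i^{-1}\le2s_j^{-1}$. Hence $|\partial^\alpha b_j|\lesssim s_j^{-|\alpha|}$ uniformly in $j$. By maximality,
$$|\Lambda_X(b_{j-1})-\Lambda_X(b_j)|\lesssim\max_{|\tau-\tau_j|_\infty\ge3s_j}|\Lambda_X(b_{j-1}\chi_{\tau_j})\Lambda_X(b_{j-1}\chi_\tau)|^{1/2}.$$

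Telescope down to $s_j\sim R^{-1/2}$. Apply (5) with $q=q_1$ and with exponents $p_-<p_1<p_+$ close to $p_1$. For $|f|\le1_F$ we obtain
$$\|T_Rf\|_{q_1}\lesssim R^{-d/q_1}\sum_j\min_\pm s_j^{k(1/p_1-1/p_\pm)}|F|^{1/p_\pm}\lesssim R^{-d/q_1}|F|^{1/p_1}.$$
This holds on an open segment of critical pairs, on which $p_1<q_1$. Real interpolation gives the strong bound. ∎

## 4. Proof of Theorem 1

Let $q=2d/k$, so that $(q,q)$ is critical. We show that the spherical family has $\mathrm O_\varepsilon(q,q)$.

Let $\mathcal Ag(z,\tau)=\int_{|w-z|=\tau}g$. At high frequencies its multiplier is $\sum_\pm e^{\pm i\tau|\xi|}a_\pm(\tau,\xi)$, with symbols of order $-k/2$. Interpolate (LS$_d$) with the $L^2$ bound and sum over dyadic frequencies. If $g^{\rm hi}$ is the smooth projection of $g$ to $|\xi|\ge cR$, we get
$$\|\mathcal Ag^{\rm hi}\|_{L^q(\mathbb R^d\times[1,2])}\lesssim R^{-d/q+\varepsilon}\|g\|_q. \tag{6}$$

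For $P=(\bar P,P_{d+1})\in\mathbb S^d$ consider Penrose's conformal map
$$\Psi(P,\sigma)=\frac{(\bar P,\sin\sigma)}{P_{d+1}+\cos\sigma}\in\mathbb R^d\times\mathbb R .$$
It is a local diffeomorphism where the denominator is positive.

It suffices to treat $X,Y$ in small fixed balls about points $X_*,Y_*$. Let $P,P'\in\mathbb S^d$ correspond to $X_0+\rho X$ and $X_0+\rho Y$, so that $P\cdot P'=\cos\rho\phi$. Put $\vartheta=\rho\phi(X_*,Y_*)$. Then $\vartheta\sim\rho$ and $\vartheta\le\pi-c$. Rotate so that $X_*$ corresponds to the north pole, and put
$$(z,\tau)=\varkappa\Psi(P,\rho\sigma),\qquad (w,0)=\varkappa\Psi(P',0),\qquad \varkappa=\tfrac32\cot\tfrac\vartheta2\sim\rho^{-1}.$$

Let $\sigma$ range over a small interval $I$ about $\vartheta/\rho$ whose interior contains the values of $\phi$. The maps $(X,\sigma)\mapsto(z,\tau)$ and $Y\mapsto w$ are diffeomorphisms, with bounds uniform in $\rho$. Both $\tau$ and $|z-w|$ stay close to $3/2$. Direct expansion gives
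$$\tau^2-|z-w|^2=\frac{2\varkappa^2(\cos\rho\phi-\cos\rho\sigma)}{(P_{d+1}+\cos\rho\sigma)(P'_{d+1}+1)} .$$
Hence $\tau-|z-w|=h\cdot(\sigma-\phi)$, where $h\sim1$ is uniformly smooth. For $g$ supported in the range of $w$, it follows that
$$\int_Ie^{iR\sigma}\mathcal Ag(z,\tau)\,d\sigma=\int e^{iR\phi}\,\big(h|_{\sigma=\phi}\big)^{-1}g(w)\,dw. \tag{7}$$

Take a cutoff $\chi=1$ near $\operatorname{supp}g$, and write $g=\chi g^{\rm hi}+\chi(g-g^{\rm hi})$. Since $|\nabla_w\phi|\sim1$, the second term contributes $O(R^{-\infty})\|g\|_q$ to the right side of (7), if $c$ is small. Also $\|(1-\chi)g^{\rm hi}\|_q=O(R^{-\infty})\|g\|_q$.

Apply (7) to $\chi g^{\rm hi}$, use Hölder's inequality in $\sigma$, change variables, and use (6). The right side of (7) then has $L^q$ norm $\lesssim R^{-d/q+\varepsilon}\|g\|_q$. Removing the smooth amplitude gives $\mathrm O_\varepsilon(q,q)$.

Proposition 5 and Lemma 4 now give (1) outside $\mathsf E\cup\Delta(2d/k)$. Summing (3), with a factor $n^\varepsilon$, gives $O(n^\varepsilon)$ at $\mathsf P$ and hence on $[\mathsf P,\mathsf P']$. The "only if" part is contained in Theorem 3. ∎

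## 5. Proof of Theorem 3

**(a)** By duality consider $[\mathsf S,\mathsf R]$. There $p'=2d/k$, $q>q_0$ and $\gamma=k/2-d/q$.

Freeze $u$ in $H^\rho$. By Stein's theorem and rescaling, the frozen operator has norm $\lesssim n^\gamma\rho^{k/p'-k/2}=n^\gamma\rho^{-1/p'}$. Its output is supported in $|t-u|\lesssim\rho$. With $G(u)=\|f(\cdot,u)\|_p$, we get
$$\|H^\rho f\|_q\lesssim n^\gamma\rho^{1/p}b_\rho,\qquad b_\rho=\Big\|\Big(\rho^{-1}\int_IG\Big)_{I\text{ dyadic},\,|I|=\rho}\Big\|_{\ell^q}.$$

For $1\le r\le q$ we have $b_\rho\le\rho^{-1/r}\|G\|_r$. Give each dyadic number $\rho$ the mass $\rho$. Then the sublinear map $G\mapsto(b_\rho)$ is of weak type $(r,r)$. Marcinkiewicz interpolation gives $\sum\rho\, b_\rho^p\lesssim\|G\|_p^p$, a form of Jawerth's embedding. Thus
$$\sum_\rho\|H^\rho f\|_q^p\lesssim(n^\gamma\|f\|_p)^p. \tag{8}$$
There are $O(\log n)$ scales, so Hölder's inequality gives the upper bound $n^\gamma(\log n)^{1/p'}$.

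For the lower bound, let $g$ be the $L^1$-normalized indicator of a cap of radius $c/n$. Then $H_ng=c_nZ_n$ with $c_n\sim1$, and $\|g\|_{q'}\sim n^{d/q}$. Also $\|Z_n\|_{p'}\sim n^{k/2}(\log n)^{1/p'}$ [KL, §4]. Since $\|H_n\|_{p\to q}=\|H_n\|_{q'\to p'}$, the claim follows.

**(b)** By duality it suffices to show at $\mathsf S$ that $\|\sum H^\rho f\|_q\lesssim n^\gamma|F|^{1/p}$ when $|f|\le1_F$. Put $g_\rho=H^\rho f/(n^\gamma|F|^{1/p})$ and $\alpha_\rho=\|g_\rho\|_q$. By (8), $\sum\alpha_\rho^p\lesssim1$.

By (3) at nearby critical pairs, for all $r$ near $q$,
$$\|g_\rho\|_r\lesssim V_\rho^{1/r-1/q},\qquad V_\rho=n^{-d}(\rho^d/|F|)^{(d+1)/k}.$$
Hölder's inequality then gives $\|g_\rho\|_r\lesssim\alpha_\rho^{p/q}V_\rho^{1/r-1/q}$ for two exponents $r_0<q<r_1$. The $V_\rho$ form a geometric progression. So the $J$-method description of $L^q=(L^{r_0},L^{r_1})_{\theta,q}$ yields $\|\sum g_\rho\|_q^q\lesssim\sum\alpha_\rho^p\lesssim1$.

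**(c)** We combine Fefferman's argument [F] with a coordinatewise version of Keich's construction [K]. Kakeya sets with the compression used here appear in [FS].

Let $p\ge2$ and $2^{-J}\sim\delta=n^{-1/2}$. In a gnomonic chart define lines by
$$\ell_a(t)_i=\sum_{j=1}^Ja_{ij}2^{-j}(t-j/J),\qquad a\in\{0,1\}^{k\times J}.$$
Let $T_a$ and $T_a'$ be the parts of $\{|x-\ell_a(t)|\le c\delta\}$ with $t\in[2,3]$ and $t\in[0,\frac12]$, respectively.

For $t\ge2$ the numbers $t-j/J$ are at least $1$ and decrease in $j$. So distinct lines are $2^{-J}$-separated there, and the $T_a$ are disjoint.

For $0\le t\le\frac12$ put $j_0=\lfloor tJ\rfloor$. The terms with $j>j_0$ total $O(2^{-j_0}/J)$. So each coordinate of $x$ lies in one of $2^{j_0}$ intervals of length $O(2^{-j_0}/J+2^{-J})$. Hence $|\bigcup T'_a|\lesssim J^{-k}$.

Let $\sigma_a$ be the arclength coordinate of the nearest point on the great circle $\ell_a$. Put $f_a=e^{iN\sigma_a}1_{T_a}$ and $g_a=e^{iN\sigma_a}1_{T_a'}$. On $T_a\times T'_a$ the distance is $\vartheta=|\sigma_a(X)-\sigma_a(Y)|+O(c^2/n)$. There $Z_n$ equals a positive factor of size $n^{k/2}$ times $\cos(N\vartheta-k\pi/4)+O(1/n)$.

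After multiplication by a unimodular constant, the integrand of $\langle H_nf_a,g_a\rangle$ has real part equal to that factor times $\cos^2(N\vartheta-k\pi/4)+O(c^2+1/n)$. So $|\langle H_nf_a,g_a\rangle|\gtrsim\delta^k$ for small $c$ and large $n$. Summing in $a$ and using the Marcinkiewicz–Zygmund and Hölder inequalities,
$$1\lesssim\|H_n\|_{p\to p}\Big\|\Big(\sum|f_a|^2\Big)^{1/2}\Big\|_p\Big\|\Big(\sum|g_a|^2\Big)^{1/2}\Big\|_{p'}\lesssim\|H_n\|_{p\to p}\,J^{-k(1/2-1/p)} .$$

For $d=2$ the matching upper bound follows from classical estimates. Hörmander [H] proves the critical estimate for $q>4$, with constant $O((q-4)^{-1/4})$ as $q\downarrow4$. Taking $q=4+1/\log R$ and using Hölder's inequality gives $\mathrm O(4,4)$ with a factor $(\log R)^{1/4}$. Sum (3), interpolate with $L^2$, and dualize. ∎

## 6. An incidence estimate

Let $k\ge3$. Consider a finite family of lines $\ell(t)=v_\ell+t\xi_\ell$ in $\mathbb R^k$, with repetitions allowed. Each line carries a measurable *shading* $Y_\ell\subset[0,1]$.

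Write $[x]\in\mathbb Z^k$ for the integer part of $x$. Say that $\ell$ *passes through* $(t,z)$ if $t\in Y_\ell$ and $[\ell(t)]=z$. Let $E_t$ be the set of $z$ such that some line passes through $(t,z)$. Put
$$|E|=\int\#E_t\,dt,\qquad \mu=|E|^{-1}\sum_\ell|Y_\ell|,\qquad M=\text{the number of lines}.$$
We use two conditions.

- **(D$_m$)** Each unit cube contains the slopes of at most $m$ lines.
- **(S$_m$)** For each cube of side $s\ge1$, at most $ms^{k/2}$ lines with slope in that cube pass through any given $(t,z)$.

We run the Katz–Tao iteration [KT] under (S$_m$). This condition is the new ingredient. It reduces the loss caused by clustered shadings, it passes to the families that the iteration creates, and it can be imposed almost for free.

Let $a(\beta)=k(1-3\beta/2)$. Denote by $\mathsf K(\beta)$ the assertion that (D$_m$), (S$_m$) and $\min|Y_\ell|\ge\lambda$ imply
$$\mu\lesssim_\varepsilon\lambda^{-a(\beta)-\varepsilon}m^{1-\beta}M^\beta .$$

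**Lemma 6.** *Assume (D$_m$) and (S$_m$). Suppose that all $Y_\ell$ lie in an interval $I$ of length $\rho$, and that $\lambda\le|Y_\ell|\le8\lambda$. Suppose that no interval of length $2c\rho$ contains more than a tenth of any $Y_\ell$. Then $\mu^2\lesssim mM\rho^{-k/2}$. If $\mathsf K(\beta)$ holds for some $0<\beta\le\frac12$, then also*
$$\mu^{3+\beta}\lesssim m^2M^{1+\beta}(\rho/\lambda^2)^{a(\beta)+\varepsilon}(\rho/\lambda)^{2-\beta}\rho^{-k(1/2+\beta)}. \tag{9}$$
*The constants are polynomial in $1/c$.*

*Proof.* Put $B=m\rho^{-k/2}$. Two points whose times are $c\rho$ apart determine the slope up to $O(1/\rho)$. By (S$_m$), $O(B)$ lines pass through both. Counting such pairs gives $M\lambda^2\lesssim B|E|^2$. Since $|E|\sim\lambda M/\mu$, this is the first claim.

Let $W$ be the measure of the set of $(\ell,\ell',t_0)$ such that both lines pass through a common point at time $t_0$. By Cauchy–Schwarz, $W\gtrsim\mu\lambda M$.

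Adjoin $t_1,r\in Y_\ell$ and $r'\in Y_{\ell'}$, with $t_0,t_1,r$ pairwise $c\rho$-separated and $|r'-t_0|\ge c\rho$. These configurations have measure $\gtrsim W\lambda^3$. Replace $r'$ by the variable
$$\sigma=\frac{(r-t_1)(r'-t_0)}{r-t_0}.$$
The Jacobian is $\sim1$, we have $|\sigma|\sim\rho$, and
$$\ell(t_1)+\sigma\xi_{\ell'}=\frac{t_1-t_0}{r-t_0}\,\ell(r)+\frac{r-t_1}{r-t_0}\,\ell'(r')+O(1). \tag{10}$$

The tuples $(\ell,\ell',t_0,t_1,\sigma)$ have measure $O(W\lambda\rho)$. Discard those whose set of admissible $r$ has measure less than $c'\lambda^2/\rho$. For small $c'$, half of the configurations remain.

Fix $w=(t_0,t_1,\sigma,\nu)$ with $\nu\in\mathbb Z^k$. Form a new family indexed by the remaining pairs $(\ell,\ell')$ with $[\ell(t_1)+\sigma\xi_{\ell'}]=\nu$. Such a pair contributes the line $\ell$, shaded by its admissible $r$. These families have three properties.

1. They satisfy (D) and (S) with parameter $O(mB)$. Indeed, given $w$ and $\ell$, we know $[\ell'(t_0)]$, and we know $\xi_{\ell'}$ up to $O(1/\rho)$. This leaves $O(B)$ choices of $\ell'$.
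2. Each has $O(\#E_{t_1}\,m\rho^{-k}B)$ members. First choose $[\ell(t_1)]$. Then (D$_m$) leaves $O(m\rho^{-k})$ choices of $\ell'$. Two points of $\ell$ are now known, which leaves $O(B)$ choices.
3. Their unions $E^w$ satisfy $\int\sum_\nu|E^w|\,d\sigma\lesssim|E|^2$ for fixed $t_0,t_1$. Indeed, by (10), the cells $[\ell(r)]$ and $[\ell'(r')]$ determine $\nu$ up to $O(1)$ choices.

Apply $\mathsf K(\beta)$ to each family and integrate in $w$. Since $\int_I(\#E_{t_1})^\beta dt_1\le\rho^{1-\beta}|E|^\beta$, we obtain
$$\mu\lambda^4M\lesssim(\rho/\lambda^2)^{a(\beta)+\varepsilon}\,mB\rho^{-k\beta}\rho^{2-\beta}|E|^{2+\beta}.$$
Substituting $|E|\sim\lambda M/\mu$ gives (9). ∎

**Lemma 7.** *$\mathsf K(\beta)$ holds for $\sqrt2-1<\beta\le\frac12$.*

*Proof.* We use the two-ends reduction. Fix a small $\eta>0$. Replace $Y_\ell$ by $Y_\ell\cap I_\ell$, where the dyadic interval $I_\ell\subset[0,1]$ maximizes $|Y_\ell\cap I|\,|I|^{-\eta}$. Then $|I_\ell|\ge\lambda^2$, and at least a fraction $\lambda^{2\eta}$ of each shading remains. The non-concentration hypothesis of Lemma 6 holds in $I_\ell$ with $c=c(\eta)$.

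Sort the lines into $O(\log^2(2/\lambda))$ classes according to $\rho=|I_\ell|$ and the dyadic size of the shading. Within a class, different intervals give disjoint parts of $E$. So it suffices to prove the bound in the setting of Lemma 6, where $\lambda\le\rho\le1$.

The first claim of that lemma gives $\mathsf K(\frac12)$. Now assume $\mathsf K(\beta)$ and put $\beta'=(1+\beta)/(3+\beta)$. Apart from $\varepsilon$, the factor involving $\rho$ and $\lambda$ in (9) equals
$$\lambda^{-k(3-\beta)/2}\ \text{ at }\rho=\lambda,\qquad \lambda^{-k(2-3\beta)-2+\beta}\ \text{ at }\rho=1 .$$
The first is the larger, because $k\ge3$ and $\beta>7/17$. Since $k(3-\beta)/2=(3+\beta)a(\beta')$, we get $\mathsf K(\beta')$.

The iterates of $\frac12$ decrease to $\sqrt2-1$. Geometric means give the intermediate values. ∎

From now on fix $\beta\in(\sqrt2-1,\frac12]$ with $\beta\ge\frac{k+2}{3k+1}$, and put $b=\frac{1+\beta}{3+\beta}$. The infimum of these $b$ is $b_d$.

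**Proposition 8.** *Assume (D$_m$), with all slopes in a cube of side $L\ge2$, and $\lambda\le|Y_\ell|\le4\lambda$. Suppose that each interval of length $1/K$ contains at most a fraction $1/(C_0\log L)$ of each $Y_\ell$, where $C_0$ is large. Then*
$$\mu\lesssim_\varepsilon(K\log L)^C\lambda^{-k(1-b)/2-\varepsilon}m^{1-b}M^b .$$

*Proof.* Put $\eta=2/(C_0\log L)$ and $\Lambda=CK^{k/2}\eta^{-3/2}$. Let $Q$ be a dyadic cube of side $s\in[1,2L]$, containing the slopes of $M_Q\le ms^k$ lines.

Call $(t,z)$ *$Q$-rich* if more than $\Lambda ms^{k/2}$ of these lines pass through it. The rich set has measure at most $4\lambda M_Q/(\Lambda ms^{k/2})$. Call one of these lines *$Q$-bad* if at least a fraction $\eta$ of its shading is $Q$-rich.

Count pairs of rich points on bad lines at times at least $1/(2K)$ apart. By (D$_m$), $O(mK^k)$ lines pass through any such pair. Hence
$$\#\{Q\text{-bad lines}\}\,\eta^2\lambda^2\lesssim mK^k\Big(\frac{\lambda M_Q}{\Lambda ms^{k/2}}\Big)^2\le\frac{K^k\lambda^2M_Q}{\Lambda^2}.$$
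So at most $\eta M_Q$ lines are $Q$-bad.

For every $Q$, delete the $Q$-bad lines and remove the $Q$-rich parts from the other lines with slope in $Q$. There are $O(\log L)$ scales, so half of the lines survive, each with half of its shading. The surviving family satisfies (D) and (S) with parameter $O(\Lambda m)$.

Apply (9) with $\rho=1$ and $c=1/(2K)$. Our choice of $\beta$ gives $2a(\beta)+2-\beta\le k$, and $k/(3+\beta)=k(1-b)/2$. ∎

## 7. Proof of Theorem 2

Let $\vartheta=1/(2-b)$ and $q=2(1-\vartheta)+q_0\vartheta=2+4\vartheta/k$. Choose $p$ so that $(p,q)$ is critical. Then $2\le p\le q$ and $q/p=1+2b\vartheta/k$.

By Proposition 5 and Lemma 4, it suffices to prove $\mathrm O_\varepsilon(p,q)$ for straight families. We follow the two-ends scheme of [WW], with a mixed norm in the spirit of [GWX].

### Set-up

Freeze $u$ and put $\varphi(x,t;\xi)=-\phi((x/t,u+1/t),(\xi,u))$. By (2),
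$$(\partial_t+\xi\cdot\nabla_x)\nabla_\xi\varphi=0,\qquad \partial_x\partial_\xi\varphi\ge cI. \tag{11}$$
Call a family of phases on a product of bounded convex open sets *admissible* if it is bounded in $C^\infty$ and satisfies (11) uniformly. For such phases,
$$|\nabla_\xi\varphi(X;\xi)-\nabla_\xi\varphi(X';\xi)|\sim|(x-t\xi)-(x'-t'\xi)|. \tag{12}$$

Let $S_Rf=\int e^{iR\varphi}f\,d\xi$ and $\delta=R^{-1/2}$. Let $\|f\|_{p,R}$ be the $L^p$ norm of the function that equals, on each grid $\delta$-cube, the $L^2$ average of $f$ over that cube. For $R'\le R$ we have $\|f\|_{p,R'}\lesssim\|f\|_{p,R}\le\|f\|_p$.

Let $\kappa$ be the infimum of all $\kappa'\ge0$ such that
$$\|S_Rf\|_q\lesssim R^{\kappa'-d/q}\|f\|_{p,R}$$
holds on compact subsets for every admissible family. Trivially $\kappa\le d/q$. By Minkowski's inequality in $u$, it suffices to prove $\kappa=0$.

Fix a small $\eta>0$ and a dyadic $K\sim R^\eta$. Below, the exponents in $K^C$ do not depend on $\eta$, and $\lessapprox$ allows powers of $\log R$. After subdivision and translation, assume $t\in[\frac14,\frac34]$.

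### Wave packets

A partition of unity and Fourier series give $f=\sum c_Tf_T$, where $T=(\theta,v)\in(\delta\mathbb Z^k)^2$ and
$$f_T=\delta^{-k}\chi\big((\xi-\theta)/\delta\big)e^{-iRv\cdot\xi}.$$
Put $\|c\|=\|c\|_{\ell^p_\theta\ell^2_v}$. Parseval's identity and criticality give $\delta^{k/q}\|c\|\lesssim R^{-d/q}\|f\|_{p,R}$. Conversely, $R^{-d/q}\|\sum c_Tf_T\|_{p,R}\lesssim\delta^{k/q}\|c\|$ for arbitrary coefficients.

By integration by parts, $S_Rf_T$ is $O(1)$ and decays rapidly in $|\nabla_\xi\varphi(X;\theta)-v|/\delta$. So we may discard $T$ unless this quantity is at most $K$ at some point $X_T$. Let $\ell_T$ be the line through $X_T$ with slope $\theta$. By (12),
$$|S_Rf_T|\lesssim w_T:=\big(1+|x-\ell_T(t)|/(K\delta)\big)^{-100d/\eta}.$$
Identify $T$ with the tube $\{|x-\ell_T(t)|\le h\}$, where $h\sim K^2\delta$ is dyadic. Outside this tube $w_T$ is negligible.

By pigeonholing, it suffices to consider $F=\sum_{T\in\mathbb T}c_TS_Rf_T$, where $|c_T|\sim1$, $\#\mathbb T=M$, and each slope that occurs does so $\sim m$ times. Then
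$$\|c\|^q\sim M\,(m^{1-b}M^b)^{2\vartheta/k}. \tag{13}$$

We need a version of the refined decoupling inequality of [GIOW].

**Lemma 9.** *For $\mathbb W\subset\mathbb T$ put $G=\sum_{\mathbb W}c_TS_Rf_T$ and $W=\sum_{\mathbb W}w_T$. Then*
$$\int|G|^{q_0}W^{-2/k}\lesssim K^C\delta^k\,\#\mathbb W .$$

*Proof.* For a dyadic cube $\tau$ of side $s=K^{-j}$, let $G_\tau$ and $W_\tau$ be the partial sums over $\theta\in\tau$. Omitting empty sums, put
$$J(s)=\sum_\tau\int|G_\tau|^{q_0}W_\tau^{-2/k}.$$
The integral in the lemma is at most $K^CJ(1/K)$. If $s<K^3\delta$, then $|G_\tau|\lesssim W_\tau\lesssim K^C$, so $J(s)\lesssim K^C\delta^k\#\mathbb W$.

There are $O(1/\eta)$ scales. So it suffices to show that $J(s)\lesssim K^\eta J(s/K)+O(R^{-\infty})$ for $K^3\delta\le s\le1/K$. The domain of integration may grow by $O(K^{-3})$ at each step.

Fix a slope $\xi_0\in\tau$ and put $a=K^3/(Rs^2)\le K^{-3}$. Cover the domain by boundedly overlapping boxes
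$$X=X_0+a(sz+z_d\xi_0,z_d),\qquad Z=(z,z_d)=O(1).$$
Since $as\le\delta$, each $w_T$ with $\theta\in\tau$ is constant on such a box, up to a bounded factor.

With $\xi=\xi_0+s\zeta$, put
$$\tilde\varphi(Z;\zeta)=(as^2)^{-1}[\varphi(X;\xi)-\varphi(X;\xi_0)-\varphi(X_0;\xi)+\varphi(X_0;\xi_0)].$$
Let $A'=\partial_x\partial_\xi\varphi(X;\xi)$. By (11), $\partial_z\nabla_\zeta\tilde\varphi=A'$ and $\partial_{z_d}\nabla_\zeta\tilde\varphi=-A'\zeta$. So $\Sigma(\zeta)=\nabla_Z\tilde\varphi(0;\zeta)$ parametrizes a uniformly elliptic surface. The rescaled phase is
$$K^3\tilde\varphi=K^3Z\cdot\Sigma(\zeta)+O_{C^\infty}(1).$$

Multiply by a bump $\psi(Z)$ and by $e^{-iR\varphi(X;\xi_0)}$. Up to negligible errors, the pieces $G_{\tau'}$ at scale $s/K$ then have Fourier support in $K^3$-dilates of $K^{-2}$-neighbourhoods of $O(1/K)$-caps of $\Sigma$. The decoupling theorem [BD] at the exponent $q_0$ gives
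$$\|\psi G_\tau\|_{q_0}^{q_0}\lesssim K^\eta\Big(\sum_{\tau'}\|\psi G_{\tau'}\|_{q_0}^2\Big)^{q_0/2}+O(R^{-\infty}).$$
By Hölder's inequality, the main term is at most
$$K^\eta W_\tau^{2/k}\sum_{\tau'}W_{\tau'}^{-2/k}\|\psi G_{\tau'}\|_{q_0}^{q_0},$$
with the weights evaluated at $X_0$. Divide by $W_\tau^{2/k}$, and sum over the boxes and over $\tau$. ∎

### The two-ends dichotomy

We may assume that $\|F\|_q$ is not negligible. Choose a set $\mathcal Q$ of dyadic $h$-cubes on which the norms $\|F\|_{L^q(Q)}$ are comparable, with $\|F\|_q^q\lessapprox\sum_{\mathcal Q}\int_Q|F|^q$. Let $Y_T$ be the union of the time intervals of the cubes of $\mathcal Q$ that meet $T$.

Let $I$ range over dyadic time intervals of length $1/K$. Classify the pairs $(T,I)$ with $|Y_T\cap I|>0$ by two dyadic numbers $\alpha$ and $\nu$. Here $|Y_T\cap I|\in[\alpha,2\alpha)$, and the number of intervals with this property for the same $T$ lies in $[\nu,2\nu)$. For a given class, let $\mathbb T_I$ be the set of tubes paired with $I$, and let $F_I$ be the corresponding partial sum.

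There are $O(\log^2R)$ classes. So there are a class and a set $\mathcal Q_1\subset\mathcal Q$, with $\#\mathcal Q\lessapprox\#\mathcal Q_1$, such that $\|F\|_{L^q(Q)}\lessapprox\|F_{I(Q)}\|_{L^q(Q)}$ for $Q\in\mathcal Q_1$. Here $I(Q)$ contains the time interval of $Q$. Consequently
$$\|F\|_q^q\lessapprox\sum_{Q\in\mathcal Q_2}\int_Q|F_{I(Q)}|^q \tag{14}$$
for every $\mathcal Q_2\subset\mathcal Q_1$ containing at least half of its cubes.

**Case $\nu\le\log^2R$.** Let $B$ be a dyadic cube of side $1/K$ with centre $X_B$. On $B$, keep only the tubes of $\mathbb T_{I(B)}$ that meet $B$, and call their coefficients $c^B$. Each tube is kept $\lessapprox1$ times. Since $2\le p\le q$, it follows that $\sum_B\|c^B\|^q\lessapprox\|c\|^q$.

The phases $K[\varphi(X_B+Z/K;\xi)-\varphi(X_B;\xi)]$, over all large $K$ and all $B$, form an admissible family. Applying the definition of $\kappa$ at frequency $R/K$ and summing over $B$ gives
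$$\|F\|_q\lessapprox(R/K)^{\kappa+\varepsilon}\delta^{k/q}\|c\| .$$

**Case $\nu>\log^2R$.** Shade $T$ by the union of the sets $Y_T\cap I$ with $T\in\mathbb T_I$. The nonempty shadings have measure between $\lambda=\alpha\nu$ and $4\lambda$. An interval of length $1/K$ contains at most a fraction $4/\nu$ of each.

Apply Proposition 8 to the lines $\ell_T/h$. They satisfy (D) with parameter $O(K^{2k}m)$, and $|E|\lesssim h\,\#\mathcal Q$. Let $\mu(Q)$ be the number of tubes of $\mathbb T_{I(Q)}$ that meet $Q$. By Chebyshev's inequality, we may choose $\mathcal Q_2$ so that on it
$$\mu(Q)\le\mu_0:=K^C\lambda^{-k(1-b)/2}m^{1-b}M^b .$$
Lemma 9, applied to each $\mathbb T_I$, gives
$$\sum_{\mathcal Q_2}\int_Q|F_{I(Q)}|^{q_0}\lesssim K^C\mu_0^{2/k}\delta^kM .$$

Next use Hörmander's bound $\|S_Rg(\cdot,t)\|_2\lesssim R^{-k/2}\|g\|_2$ [H]. Applied to the packets meeting $Q$, it gives $\int_Q|F_{I(Q)}|^2\lesssim h\delta^k\mu(Q)$, up to a negligible error. Since $h\sum\mu(Q)\lesssim\lambda M$,
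$$\sum_{\mathcal Q_2}\int_Q|F_{I(Q)}|^2\lesssim\lambda\delta^kM .$$

Insert these two bounds in (14) by Hölder's inequality. The power of $\lambda$ is $1-\vartheta-(1-b)\vartheta=0$. So (13) gives
$$\|F\|_q^q\lesssim K^C\delta^kM\lambda^{1-\vartheta}\mu_0^{2\vartheta/k}\lesssim K^C\delta^k\|c\|^q .$$

The two cases show that $\kappa\le\max\{(1-\eta)\kappa,\,C\eta\}$ for every small $\eta$. Hence $\kappa=0$. Letting $b$ approach $b_d$ proves Theorem 2. ∎
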